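\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\mean}{mean}
\DeclareMathOperator{\enc}{enc}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title[Dimension Costs at Most Three Rounds]{Dimension Costs at Most Three Rounds:\\ On Byzantine Approximate Agreement in High Dimensions\\ Under Optimal Resilience}
\author{Claude}
\date{Autonomous unpublished manuscript}

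\begin{document}

\begin{abstract}
Byzantine approximate agreement has been studied in two settings that are understood very unequally. For real inputs, the optimal number of synchronous rounds is known up to constants. For inputs in $\RR^d$, where the outputs must stay in the convex hull of the honest inputs, the number of tolerable faults is known, but the fastest protocols only guarantee that the diameter shrinks by a factor $1/\sqrt2$ per round.

We determine the round complexity of the multidimensional problem. For every $d\ge2$, every norm, and every feasible number $t<n/(d+1)$ of faults among $n$ parties, agreement on vectors takes at most three more rounds than agreement on real numbers. Shrinking the diameter by a factor $\rho$ therefore takes $\Theta\big(\min\{t,\,1+\frac{\log\rho}{\log(n/t)+\log\log\rho}\}\big)$ rounds, with absolute constants. The proof averages Steiner points along a nested family of Tukey depth regions. We also construct a multivariate trimmed mean, computable in polynomial time, which for $n\ge(4d+12)t$ stays in the honest convex hull and contracts by $O(t/n)$ in a single round. It yields (a) the optimal $R$-round contraction $(\Theta(t/(nR)))^R$ in this range, and (b) protocols with asymptotically optimal round complexity and polynomial local computation once $n\ge(2d+7)t$.
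\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Parties in a distributed system often need to settle on nearly the same vector, such as a position or a model update, although some of them are corrupted. This paper is about \emph{the number of communication rounds} that this task requires. There are $n$ parties, of which at most $t\ge1$ are \emph{faulty} and behave arbitrarily. Each honest party $j$ holds an input $x_j$ in a normed space $E=(\RR^d,\|\cdot\|)$. Throughout, $P$ is the convex hull of the honest inputs and $D$ is its diameter.

\begin{definition}[Approximate agreement]
A protocol has \emph{ratio} $\kappa$ if, in every execution, the honest outputs lie in $P$ and are at distance at most $\kappa D$ from one another. We let $K_E(R)$ be the infimum of the ratios of deterministic synchronous $R$-round protocols, and $R_E(\rho)$ the least number of rounds in which ratio $1/\rho$ is achievable. For $E=\RR$ we write $K_1$ and $R_1$.
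\end{definition}

Thus $\rho$ plays the role of $D/\eps$ when the outputs are required to be $\eps$-close. The scalar problem was introduced by Dolev, Lynch, Pinter, Stark and Weihl \cite{DLPSW86}, who solved it for $n>3t$ with a trimmed mean. Fekete \cite{Fek90} proved that $K_1(R)$ behaves like $(t/(nR))^R$ when $n/t$ is large. Ben-Or, Dolev and Hoch \cite{BDH10} matched his lower bound for all $n>3t$, up to a constant factor in the number of rounds.

The problem for $d\ge2$ is due to Mendes and Herlihy and to Vaidya and Garg, see \cite{MHVG15}. It is solvable exactly when $n>(d+1)t$ in the synchronous model, and when $n>(d+2)t$ in the asynchronous one. The Mendes--Herlihy protocol takes $O(d\log(d\rho))$ rounds. F\"ugger and Nowak \cite{FN18} removed the dependence on $d$ by achieving Euclidean contraction $\sqrt{7/8}$ per iteration, and Melnyk \cite{Mel26} recently improved this to $1/\sqrt2$. These guarantees give $O(\log\rho)$ rounds. They gain nothing from a small fraction of faults, and nothing from the fact that a party who lies can be caught. They also require intersecting up to $\binom nt$ convex hulls. Fuchs, Ghinea, Parsaeian and Rybicki \cite{FGPR25}, who treated trees and block graphs, point out that optimal round complexity beyond the real line has remained open, and ask whether this intersection can be avoided in other input spaces. We answer the first question for $\RR^d$ in all parameter regimes, and the second at about half the optimal resilience.

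\subsection{Our Contributions}

From now on $d\ge2$ and $\rho\ge2$, logarithms are binary, and all implicit constants are absolute.

\para{Optimal rounds at optimal resilience.} Our first result says that, whenever the problem is solvable, dimension has almost no effect on the number of rounds.

\begin{theorem}\label{thm:rounds}
For every norm and all $n>(d+1)t$,
\[
R_1(\rho)\le R_E(\rho)\le R_1(\rho)+3 .
\]
For the Euclidean norm and $d\ge4$, the $3$ can be replaced by $2$. Moreover,
\begin{equation}\label{eq:rounds}
R_E(\rho)=\Theta\left(\min\left\{t,\ 1+\frac{\log\rho}{\log(n/t)+\log\log\rho}\right\}\right).
\end{equation}
\end{theorem}

Since $n/t>d$, any precision $\rho=\mathrm{poly}(d)$ is reached in a constant number of rounds, where the earlier rates give $O(\log d)$. The additive constant cannot be zero. We show in Section \ref{sec:lower} that for $n=(d+1)t+1$ one additional round is sometimes necessary, even when $R_1(\rho)$ is large.

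\para{A dimension-free trimmed mean.} With a constant factor more parties, the dimension also disappears from the ratio, starting with the very first round.

\begin{theorem}\label{thm:ratio}
For every norm, all $n\ge(4d+12)t$ and all $1\le R\le t$,
\[
\left(\frac{t}{4nR}\right)^{R}\le K_E(R)\le\left(\frac{24\,t}{nR}\right)^{R}.
\]
\end{theorem}

For $R=1$, each party sends its input to everyone and outputs a weighted mean of what it receives. This extends the guarantee of the scalar trimmed mean of \cite{DLPSW86} to all normed spaces. The weights can be computed efficiently, which leads to the next result. In statements about running time, the inputs are rational vectors of at most $L$ bits, and we assume that norms of rational vectors can be compared in polynomial time, as is the case for $\ell_1$, $\ell_2$ and $\ell_\infty$.

\begin{theorem}\label{thm:poly}
For $n\ge(2d+7)t$, the number of rounds in \eqref{eq:rounds} is attained, up to a constant factor, by a deterministic protocol whose local computation and communication are polynomial in $n$, $d$, $L$ and $\log\rho$.
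\end{theorem}

\para{Asynchronous networks.} The same method transfers the scalar asynchronous rate of \cite{DLPSW86} to every dimension.

\begin{theorem}\label{thm:async}
For every norm and all $n>(d+2)t$, there is a deterministic asynchronous protocol with ratio $1/\rho$ that runs in time $O\big(1+\frac{\log\rho}{\log(n/t)}\big)$.
\end{theorem}

\subsection{Further Comparison with Earlier Work}

One can gain speed or resilience by allowing the outputs to leave $P$ and only asking that they stay in a box or a ball \cite{CM23,MS26}. All our outputs lie in $P$ exactly. The protocols of \cite{FGPR25} are, like ours, reductions to scalar agreement, but they rely on the tree structure of the input space. Running scalar agreement on one weight per party is an idea that Freitas, Kuznetsov and Tonkikh \cite{FKT22} used for generating common randomness. Our lower bound is a variant of Fekete's chain argument \cite{Fek90}, with different initial configurations.

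Ben-Eliezer, Mikulincer and Zadik \cite{BMZ22} used the Steiner point of a Tukey depth region, or floating body, as a stable deep point for private estimation. Their analysis assumes that the region contains a ball. In our setting the region may be a single point, and stability comes from averaging over nested regions. That step is akin to the telescoping argument of Bubeck, Klartag, Lee, Li and Sellke \cite{BKLLS20} for nested convex body chasing.

Our trimming weights are a variant of Maronna's M-estimator of scatter \cite{Mar76} and of $\ell_1$ Lewis weights, whose monotonicity appears in Cohen and Peng \cite{CP15}. Stable weights obtained by bounding leverage scores were used by Brown, Hopkins and Smith \cite{BHS23}. There has also been rapid progress on computing deep points in polynomial time. Cherapanamjeri \cite{Che24} finds a point close to one of relative depth $\Omega(1/d)$. Dutta and Pisula \cite{DP26} reach this depth up to logarithmic factors and apply it to vector consensus, and \cite{Forster26} removes the logarithms using Forster transforms. We claim no novelty for depth alone. What is new in our rule is that it is deep and, at the same time, moves by only $O(t/n)\cdot D$ when the faulty values change.

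\subsection{General Approach}

The protocols have two stages.
\begin{itemize}
\item[1.] The parties approximately agree on \emph{who said what}. Using scalar agreement, each party gives every claim ``party $j$ has input $x$'' a grade in $[0,1]$, and the grades given by different honest parties are close.
\item[2.] Each party converts its grades into a point of $P$ by a rule that is Lipschitz in the grades. We build such rules by thresholding the grades at every level $\theta\in(0,1]$, applying a \emph{monotone} construction to each level set, and integrating over $\theta$, as in the Lov\'asz extension of a set function.
\end{itemize}
The Lipschitz constant in the second stage is at most $d$. A single scalar round already contracts by $1/d$ when $n>(d+1)t$, so this loss is quickly recovered.

\subsection{Future Directions}

The best additive constant in Theorem \ref{thm:rounds} is $1$, $2$ or $3$, and we do not know which. We do not obtain polynomial local computation for $(d+1)t<n<(2d+7)t$. We also prove no lower bound in the asynchronous model.

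\section{Why Average over Depth Regions?}\label{sec:why}

For a finite family $S$ of points and an integer $k\ge0$, set
\[
\Gamma_k(S)=\bigcap_{B\subseteq S,\ |B|\le k}\conv(S\setminus B).
\]
This is the region of points of Tukey depth greater than $k$, known in distributed computing as the \emph{safe area}.

\para{Existence and safety.} If $|S|>(d+1)k$, then any $d+1$ of the sets $S\setminus B$ share a point, so $\Gamma_k(S)\ne\emptyset$ by Helly's theorem. If all but at most $k$ members of $S$ are honest inputs, then $\Gamma_k(S)\subseteq P$.

\para{Instability.} Place $t$ points at each vertex of a simplex and one more point $x$ inside it. Then $\Gamma_t(S)=\{x\}$. A single party can thus move the safe area across the whole simplex, and no way of selecting a point from it can be stable.

\para{Monotonicity.} On the other hand, depth regions are monotone under insertions. Along a nested family, the support function in a given direction changes in total by at most the width of $P$. Shifting the index of the family by $\delta$ therefore changes the \emph{average} support function by at most $\delta$ times this width, however large the individual jumps are.

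\section{Preliminaries}

\subsection{The Model}

The network is complete, the channels are authenticated, and no cryptography is used. Messages and local computation are unrestricted unless we say otherwise. A missing or malformed message is replaced by a default one. Feeding the outputs of one protocol into another multiplies their ratios. In the asynchronous model, the longest delay between honest parties is the unit of time, and parties keep relaying messages after they output.

\subsection{Known Protocols}

\begin{proposition}[Scalar agreement]\label{prop:scalar}
Let $n>3t$ and let the inputs be real.
\begin{itemize}
\item[(a)] \cite{DLPSW86} One synchronous round achieves ratio $1/\lceil(n-2t)/t\rceil$.
\item[(b)] \cite[Claims 11 and 12]{BDH10} For $I\ge1$, $3I$ synchronous rounds achieve ratio $\big(t/((n-2t)I)\big)^I$, and ratio $0$ if $I=t+1$. In each of the $I$ iterations, the parties exchange polynomially many values and each averages $n-2t$ of them.
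\item[(c)] \cite{Fek90} If $n>4t$, then $R\ge1$ synchronous rounds achieve ratio $\big(t/((n-4t)R)\big)^R$.
\item[(d)] \cite{DLPSW86,AAD04} For inputs in $\{0,1\}$ and $0<\delta<1$, asynchronous time $O\big(1+\frac{\log(1/\delta)}{\log(n/t)}\big)$ suffices to obtain $\delta$-close outputs in the range of the honest inputs.
\end{itemize}
\end{proposition}

Part (d) combines the contraction $1/\lceil(n-3t)/(2t)\rceil$ of \cite{DLPSW86}, valid for $n>5t$, with the contraction $1/2$ of \cite{AAD04}, valid for $n>3t$. In the asynchronous model we also use reliable broadcast, followed by the standard common-core (or gather) step.

\begin{proposition}[\cite{Bra87,CR93,AJMMST21}]\label{prop:gather}
For $n>3t$ there is an asynchronous protocol in which the parties accept pairs $(j,x)$, with the following guarantees. For each $j$, at most one pair $(j,x)$ is ever accepted by honest parties, and $x=x_j$ if $j$ is honest. A pair accepted by one honest party is accepted by all of them within $O(1)$ further time. By time $O(1)$, every honest party $p$ outputs a set $G_p$ of pairs that it has accepted, and $|\bigcap_pG_p|\ge n-t$.
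\end{proposition}

\subsection{The Steiner Point}

Write $|\cdot|$ for the Euclidean norm and $h_A(u)=\max_{x\in A}\langle x,u\rangle$ for the support function of a nonempty compact convex set $A$. With $g$ a standard Gaussian vector, the Steiner point of $A$ is
\[
\St(A)=\EE\,[h_A(g)\,g].
\]
Gaussian integration by parts gives $\St(A)=\EE\,\nabla h_A(g)$. Since $\nabla h_A\in A$ almost everywhere, $\St(A)\in A$, also when $A$ has empty interior (see \cite{Sch14}).

If the norm is Euclidean, we choose coordinates with $\|x\|=|x|$ and put $\sigma=\sqrt d$. Otherwise we use John's theorem to choose coordinates with $|x|\le\|x\|\le\sqrt d\,|x|$, and put $\sigma=d$.

\section{A Meta Protocol for Stable Selectors}

All our upper bounds come from one geometric theorem, which needs some vocabulary.

\para{Graded views.} A \emph{record} is a pair $(j,x)\in[n]\times E$, with \emph{label} $j$. In geometric statements we identify a record with its point $x$, keeping multiplicities. A \emph{view} is a set of records with distinct labels. It is \emph{legal} if each of its records with an honest label $j$ equals $(j,x_j)$. Such records are called honest, and a legal view has at most $t$ other records. A \emph{graded view} is a function $w:[n]\times E\to[0,1]$ whose support is a view.

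\begin{definition}[Selectors]
Graded views $w,w'$ are \emph{$\delta$-compatible} if their supports are legal, $|w-w'|\le\delta$ pointwise, and there is a \emph{core} $C$ of at least $n-t$ records on which $w=w'=1$. They are \emph{complete} if both equal $1$ on $(j,x_j)$ for every honest $j$.

A map $\Phi$ from graded views to $E$ is a \emph{$\Lambda$-selector} if, for every choice of the honest parties and their inputs, every $\delta\ge0$, and all $\delta$-compatible $w,w'$,
\[
\Phi(w)\in P\qquad\text{and}\qquad\|\Phi(w)-\Phi(w')\|\le\Lambda\,\delta\,D .
\]
It is a \emph{$\Lambda$-selector for complete views} if this is required only of complete pairs.
\end{definition}

\para{The main result.}

\begin{theorem}\label{thm:main}
Let $E$ be any $d$-dimensional normed space.
\begin{itemize}
\item[(i)] If $n>(d+1)t$, there is a $\sigma$-selector for complete views.
\item[(ii)] If $n>(d+2)t$, there is a $\sigma$-selector.
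\item[(iii)] If $n\ge(2d+7)t$, there is a $\Lambda$-selector with $\Lambda=\dfrac{12t}{n-(2d+6)t}$. On rational data it is computable exactly in deterministic polynomial time.
\end{itemize}
\end{theorem}

The proof is in Section \ref{sec:proof}. The next statement turns selectors into protocols.

\begin{proposition}[Meta protocol]\label{prop:meta}
Let $\Phi$ be a $\Lambda$-selector for complete views. Then one round achieves ratio $\Lambda$ in $E$. Moreover, every $R$-round scalar protocol $\Pi$ of ratio $\kappa$ yields an $(R+1)$-round protocol in $E$ of ratio $2\Lambda\kappa$.
\end{proposition}

\begin{proof}
In the first round, each party sends its input to all parties, itself included. The indicator functions of the views received by honest parties are complete and $1$-compatible, so applying $\Phi$ proves the first claim.

For the second claim, fix an injection $\enc:E\to\{0,1\}^{\NN}$. After the first round, the parties run in parallel one instance of $\Pi$ for every label $j$ and bit position $b$. The input of party $p$ to this instance is bit $b$ of the encoding of the vector that it received from $j$. Let $u_p(j)\in[0,1]^{\NN}$ collect its outputs for the label $j$. Party $p$ sets
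\[
w_p(j,x)=\max\big\{0,\ 1-2\|u_p(j)-\enc(x)\|_\infty\big\}
\]
and outputs $\Phi(w_p)$.

Distinct codewords are at distance $1$, so for each $j$ at most one $x$ has a positive grade. If $j$ is honest, then all honest parties have the same input in each of its instances, whence $u_p(j)=\enc(x_j)$ and $w_p(j,x_j)=1$. For honest $p,q$ and every $j$ we have $\|u_p(j)-u_q(j)\|_\infty\le\kappa$. Hence $w_p$ and $w_q$ are complete and $2\kappa$-compatible.
\end{proof}

For $L$-bit inputs, we encode only the admissible vectors, and $nL$ instances of $\Pi$ suffice. The only candidate for a positive grade is then found by rounding $u_p(j)$.

\section{Applications}

We now derive the results of the introduction. For the lower bounds we use Fekete's estimate in the form
\begin{equation}\label{eq:lower}
K_E(R)\ge\left(\frac t{4nR}\right)^R\qquad(1\le R\le t),
\end{equation}
which is a special case of Theorem \ref{thm:lower} below.

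\para{Optimal resilience.}

\begin{proof}[Proof of Theorem \ref{thm:rounds}]
When the honest inputs lie on a line, so do the honest outputs. Thus $R_1(\rho)\le R_E(\rho)$.

Since $n-2t>(d-1)t$, Proposition \ref{prop:scalar}(a) gives scalar ratio $1/d$ in one round. So there is a scalar protocol with $R_1(\rho)+2$ rounds and ratio $1/(d^2\rho)$. Theorem \ref{thm:main}(i) and Proposition \ref{prop:meta} turn it into a protocol in $E$ with $R_1(\rho)+3$ rounds and ratio $2d/(d^2\rho)\le1/\rho$. In the Euclidean case with $d\ge4$ we have $2\sigma\le d$, and one additional scalar round is enough.

To prove \eqref{eq:rounds}, write $\ell=\log\rho\ge1$ and $a=\log(n/t)>1$. For $I\ge9$, the ratio in Proposition \ref{prop:scalar}(b) is at most
\[
\big(3t/(nI)\big)^I\le2^{-I(a+\frac12\log I)} .
\]
Take $I=9+\lceil8\ell/(a+\log\ell)\rceil$. If $a\ge\log\ell$, then $Ia\ge\ell$. Otherwise $I\ge4\ell/\log\ell\ge\sqrt\ell$, and $I(a+\frac12\log I)\ge I(a+\frac14\log\ell)\ge\ell$. So $R_1(\rho)\le3\min\{I,t+1\}$, which gives the upper bound.

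Conversely, let $R=R_E(\rho)$. Without communication each party must output its own input, so $R\ge1$. If $R\le t$, then \eqref{eq:lower} gives $R(2+a+\log R)\ge\ell$. Considering the cases $R>\ell$ and $R\le\ell$, we get $R\ge\ell/(2+a+\log\ell)$.
\end{proof}

\para{Dimension-free ratios and efficient protocols.}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
The lower bound is \eqref{eq:lower}. Under the hypothesis, Theorem \ref{thm:main}(iii) gives $\Lambda\le24t/n$, which settles $R=1$ by Proposition \ref{prop:meta}. For $R\ge2$, take $\Pi$ from Proposition \ref{prop:scalar}(c). Using $n-4t\ge n/2$ and $R^R/(R-1)^{R-1}\le eR$,
\[
K_E(R)\le\frac{48t}{n}\left(\frac{2t}{n(R-1)}\right)^{R-1}\le24eR\,2^R\left(\frac t{nR}\right)^R\le\left(\frac{24t}{nR}\right)^R.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Now $\Lambda\le12$ in Theorem \ref{thm:main}(iii). Apply Proposition \ref{prop:meta} with the protocol of Proposition \ref{prop:scalar}(b), run to ratio $1/(24\rho)$. By the calculation in the proof of Theorem \ref{thm:rounds}, the number of rounds has the order \eqref{eq:rounds}.

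There are $nL$ scalar instances, all with binary inputs. In iteration $i$, treat any value that is not a multiple of $(n-2t)^{-(i-1)}$ in $[0,1]$ as malformed. By induction, honest values are never malformed. Hence all messages and grades have polynomial length, and the selector runs in polynomial time.
\end{proof}

\para{Asynchronous agreement.}

\begin{proof}[Proof of Theorem \ref{thm:async}]
Run the protocol of Proposition \ref{prop:gather}. Then, for every label $j$, run that of Proposition \ref{prop:scalar}(d) with $\delta=1/(d\rho)$. Party $p$ has input $1$ if $G_p$ contains a record labelled $j$, and input $0$ otherwise. If its output is positive, some honest party has accepted a record $(j,x)$. Party $p$ waits until it accepts this record too, and uses the output as its grade. All other grades are zero.

The resulting graded views are $\delta$-compatible, with core $\bigcap_pG_p$. The selector of Theorem \ref{thm:main}(ii) gives ratio $\sigma\delta\le1/\rho$. The time is $O\big(1+\frac{\log(d\rho)}{\log(n/t)}\big)$, and $\log d\le\log(n/t)$.
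\end{proof}

\section{Proof of Main Result: Theorem \ref{thm:main}}\label{sec:proof}

Fix $\delta$-compatible graded views $w,w'$ with core $C$. We may assume $\delta\le1$. For $\theta\in(0,1]$, let $S_\theta=\{w\ge\theta\}$ and $S'_\theta=\{w'\ge\theta\}$. These are legal views, piecewise constant in $\theta$, and
\begin{equation}\label{eq:interleave}
C\subseteq S_\theta\cap S'_\theta,\qquad S_{\theta+\delta}\subseteq S'_\theta,\qquad S'_{\theta+\delta}\subseteq S_\theta,
\end{equation}
where the last two inclusions hold for $\theta\le1-\delta$. Each level set has between $n-t$ and $n$ records. On graded views for which the formulas below are undefined, the selectors may take any value.

\para{Organization.} After a sketch, Section \ref{sec:steiner} proves parts (i) and (ii). Sections \ref{sec:weights} and \ref{sec:filter} develop the two ingredients of part (iii), and Section \ref{sec:together} combines them.

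\subsection{Proof Sketch}

By \eqref{eq:interleave}, the two families of level sets bound each other after a shift by $\delta$. Any monotone construction inherits this property, so its two integrals differ by at most $\delta$ times its total variation along the family. For parts (i) and (ii), the construction is a depth region.

For part (iii), it is a vector of weights on the records. The weights increase when records are inserted, their sum is $n-O(dt)$, and their weighted mean is safe. The essential point is that, although a mass of order $dt$ is trimmed, the total weight varies by only $O(t)$ along the family. This follows from a trace identity, which determines the total weight up to an error of $1/2$.

\subsection{Steiner Points of Interleaved Regions}\label{sec:steiner}

The last step of the following proof is the classical Lipschitz estimate for the Steiner point, as used in \cite{BMZ22}.

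\begin{lemma}\label{lem:steiner}
Let $(A_\theta)$ and $(A'_\theta)$, $0<\theta<1$, be piecewise constant families of nonempty compact convex subsets of $P$. Suppose that $A_\theta\subseteq A'_{\theta+\delta}$ and $A'_\theta\subseteq A_{\theta+\delta}$ for $\theta<1-\delta$. Then $y=\int_0^1\St(A_\theta)\,d\theta$ and $y'=\int_0^1\St(A'_\theta)\,d\theta$ lie in $P$, and $\|y-y'\|\le\sigma\delta D$.
\end{lemma}

\begin{proof}
Both points are averages of points of $P$. In a direction $u$, all the support functions take values in $[-h_P(-u),h_P(u)]$. The Euclidean diameter of $P$ is at most $D$, so this interval has length at most $D|u|$. Therefore
\[
\int_0^1h_{A_\theta}(u)\,d\theta\le\int_\delta^1h_{A'_\theta}(u)\,d\theta+\delta h_P(u)\le\int_0^1h_{A'_\theta}(u)\,d\theta+\delta D|u| .
\]
By symmetry, $\psi(u)=\int_0^1(h_{A_\theta}(u)-h_{A'_\theta}(u))\,d\theta$ satisfies $|\psi(u)|\le\delta D|u|$. For every Euclidean unit vector $z$, the Cauchy--Schwarz inequality gives
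\[
\langle y-y',z\rangle=\EE\,[\psi(g)\langle g,z\rangle]\le\delta D\sqrt{\EE|g|^2}=\sqrt d\,\delta D .
\]
Passing from $|\cdot|$ to $\|\cdot\|$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (ii)]
For (i), let $S$ be a view with $n-t\le|S|\le n$ and define
\[
\Gamma(S)=\bigcap_{U\subseteq S,\ |U|=n-t}\conv U=\Gamma_{|S|-n+t}(S).
\]
This set is nonempty, because
\[
|S|-(d+1)(|S|-n+t)=n-(d+1)t+d(n-|S|)>0 .
\]
It shrinks when $S$ grows, since more sets $U$ enter the intersection. If $S$ contains the records of all honest parties, then one of the sets $U$ consists of honest records, so $\Gamma(S)\subseteq P$. For complete views, \eqref{eq:interleave} now shows that Lemma \ref{lem:steiner} applies to $A_\theta=\Gamma(S_\theta)$ and $A'_\theta=\Gamma(S'_\theta)$. The required selector is
\[
\Phi(w)=\int_0^1\St(\Gamma(S_\theta))\,d\theta .
\]

For (ii), use $\Gamma_t$ in place of $\Gamma$. For a legal view with $|S|\ge n-t>(d+1)t$, the set $\Gamma_t(S)$ is nonempty and contained in $P$. It grows with $S$, so Lemma \ref{lem:steiner} applies to $A_\theta=\Gamma_t(S_{1-\theta})$ and $A'_\theta=\Gamma_t(S'_{1-\theta})$.
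\end{proof}

\subsection{Monotone Trimming Weights}\label{sec:weights}

For the rest of Section \ref{sec:proof}, the indices $i,j$ denote records, and $\xi_i$ is the point of record $i$. For a finitely supported vector $\lambda$ of nonnegative weights, we write $|\lambda|=\sum_i\lambda_i$ and, if $|\lambda|>0$, $\mean(\lambda)=\sum_i\lambda_i\xi_i/|\lambda|$. Inequalities between weight vectors are coordinatewise.

\begin{proposition}\label{prop:weights}
One can assign to every view $X$ a weight vector $\lambda(X)$, supported on $X$, such that for all views $X\subseteq Y$:
\begin{itemize}
\item[(a)] $\lambda(X)\le\lambda(Y)$;
\item[(b)] $|\lambda(X)|\ge|X|-2(d+1)t-\frac12$ and $|\lambda(Y)|-|\lambda(X)|\le|Y\setminus X|+\frac12$;
\item[(c)] if $|\lambda(X)|>0$, then $\mean(\lambda(X))\in\Gamma_t(X)$.
\end{itemize}
For rational points, $\lambda(X)$ is rational and computable in deterministic polynomial time.
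\end{proposition}

\para{The construction.} Put $k=2t$, $\gamma=1/(4n)$ and $v_i=(\xi_i,1)\in\RR^{d+1}$. For a set $A$ of records, let $V_A$ be the span of $\{v_i:i\in A\}$, and set
\[
\rk A=\dim V_A,\qquad\varphi(A)=|A|-k\rk A,\qquad f(X)=\max_{A\subseteq X}\varphi(A)\ge0 .
\]
Let $F_X$ be an inclusion-minimal maximizer. The function $\varphi$ is supermodular, so for $X\subseteq Y$,
\[
\varphi(F_X\cap F_Y)\ge\varphi(F_X)+\varphi(F_Y)-\varphi(F_X\cup F_Y)\ge\varphi(F_X).
\]
Minimality gives $F_X\subseteq F_Y$. The case $X=Y$ shows that $F_X$ is unique.

Records outside $F=F_X$ get weight zero. If $F$ is nonempty, define, for positive numbers $r=(r_i)_{i\in F}$,
\[
M(r)=\frac1k\sum_{i\in F}\frac{v_iv_i^{\top}}{r_i(1+r_i)} .
\]
This matrix is positive definite on $V_F$, and its inverse is taken there. Run the following procedure.
\begin{quote}
Start with $r_i=\gamma$ for all $i\in F$. While some $i$ satisfies $v_i^{\top}M(r)^{-1}v_i>r_i^2$, take the one with the smallest label and multiply $r_i$ by $1+\gamma$. At the end, set $\lambda_i(X)=1/(1+r_i)$.
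\end{quote}
The stopping condition is equivalent to
\begin{equation}\label{eq:stop}
v_iv_i^{\top}\preceq r_i^2M(r)\qquad\text{for all }i\in F .
\end{equation}

We track the rescaled leverage scores $e_i=v_i^{\top}M(r)^{-1}v_i/(r_i(1+r_i))$. At all times,
\begin{equation}\label{eq:inv}
\sum_{i\in F}e_i=k\rk F\qquad\text{and}\qquad e_i\ge\frac{r_i}{1+r_i}-2\gamma .
\end{equation}
The identity is the trace of $M(r)^{-1}M(r)$ on $V_F$, multiplied by $k$. The inequality is trivial if $r_i=\gamma$. Otherwise, just before $r_i$ was last raised, $v_i^{\top}M^{-1}v_i$ exceeded $r_i^2/(1+\gamma)^2$, where $r_i$ is the current value. The matrix $M$ has only decreased since then, so $e_i\ge(1+\gamma)^{-2}\frac{r_i}{1+r_i}\ge\frac{r_i}{1+r_i}-2\gamma$.

\begin{lemma}\label{lem:terminate}
The procedure terminates. On rational data, the whole construction takes polynomial time.
\end{lemma}

\begin{proof}
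Since $F$ has finitely many subsets, there is $\chi\ge1$ such that
\begin{equation}\label{eq:chi}
\sum_{i\in F}\langle v_i,u\rangle^2\le\chi\sum_{i\in A}\langle v_i,u\rangle^2\qquad\text{for all }A\subseteq F\text{ and }u\in V_A .
\end{equation}
Let $Q=5n\chi$. We claim that $r_i<Q^{n+1}$ throughout. Suppose that this fails at some moment. One of the $n+1$ intervals $(Q^b,Q^{b+1})$, $0\le b\le n$, contains no $r_i$. So there are $\tau\ge1$ and a partition $F=A\sqcup B$, with $B\ne\emptyset$, such that $r_i\le\tau$ on $A$ and $r_i\ge Q\tau$ on $B$.

Let $M_A$ be the part of the sum $M=M(r)$ that is indexed by $A$. Each coefficient $1/(r_i(1+r_i))$ is at least $1/(\tau(1+\tau))$ on $A$, and at most $1/(Q\tau(1+\tau))$ on $B$. By \eqref{eq:chi}, $u^{\top}Mu\le(1+\chi/Q)\,u^{\top}M_Au$ for $u\in V_A$. Hence, for $i\in A$,
\[
v_i^{\top}M^{-1}v_i\ge\max_{0\ne u\in V_A}\frac{\langle v_i,u\rangle^2}{u^{\top}Mu}\ge\Big(1-\frac\chi Q\Big)\,v_i^{\top}M_A^{-1}v_i ,
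\]
where $M_A$ is inverted on $V_A$. The trace identity for $M_A$ gives $\sum_{i\in A}e_i\ge(1-\chi/Q)\,k\rk A$, and this also holds if $A$ is empty. Since $\varphi(F)\ge0$, we have $k\rk A\le k\rk F\le n$. Using \eqref{eq:inv}, and $r_i\ge Q$ on $B$,
\[
|B|-\frac nQ-2\gamma n\ \le\ \sum_{i\in B}e_i\ \le\ k(\rk F-\rk A)+\frac{n\chi}Q .
\]
So the integer $\varphi(F)-\varphi(A)=|B|-k(\rk F-\rk A)$ is at most $\frac15+\frac12+\frac15<1$. This contradicts the minimality of $F$ and proves the claim. Each $r_i$ is therefore raised $O(n^2\log Q)$ times.

For rational data, multiply all $v_i$ by a common denominator, which does not affect \eqref{eq:chi}, and let $N$ be the sum of the squared lengths of the resulting integer vectors. The nonzero eigenvalues of the integer matrix $\sum_{i\in A}v_iv_i^{\top}$ are at most $N$. Their product is a positive integer, so each is at least $N^{-d}$. Thus $\chi=N^{d+1}$ is admissible, and the number of steps is polynomial. Each $r_i$ equals $\gamma(1+\gamma)^b$ with $b$ polynomially bounded, so every step is exact linear algebra on numbers of polynomial length.

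Finally, $F_X$ consists of the records $i$ with $f(X\setminus\{i\})<f(X)$, and $f$ is computable in polynomial time by submodular minimization \cite{GLS81}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weights}]
(a) Let $r^*$ be the final vector for $X$. We show that $r_i\le r_i^*$ for all $i\in F_X$ throughout the run on $Y$. This holds initially. While it holds, the inclusion $F_X\subseteq F_Y$ gives $M_Y(r)\succeq M_X(r^*)$, where the subscript indicates the run. If $r_i=r_i^*$, then by \eqref{eq:stop},
\[
v_iv_i^{\top}\preceq(r_i^*)^2M_X(r^*)\preceq r_i^2M_Y(r),
\]
so $r_i$ is not raised. If $r_i<r_i^*$, then $(1+\gamma)r_i\le r_i^*$, as both numbers belong to the same geometric progression. This proves (a).

(b) At termination, \eqref{eq:stop} and \eqref{eq:inv} give $e_i\le1-\lambda_i\le e_i+2\gamma$ for $i\in F_X$. Summing, and using the identity in \eqref{eq:inv}, we obtain
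\[
f(X)-\tfrac12\le|\lambda(X)|\le f(X).
\]
This is also true if $F_X=\emptyset$. Now $f(X)\ge\varphi(X)\ge|X|-k(d+1)$, and $f(X)\ge\varphi(F_Y\cap X)\ge f(Y)-|Y\setminus X|$. Both claims follow.

(c) Fix $u\in\RR^{d+1}$, and put $u_i=\langle u,v_i\rangle$ and $a=(u^{\top}M(r)u)^{1/2}$, with $r$ the final vector. By \eqref{eq:stop}, $|u_i|\le r_ia$ for $i\in F$. Hence $\lambda_i|u_i|\le a$, and
\[
ka^2=\sum_{j\in F}\lambda_j\frac{u_j^2}{r_j}\le a\sum_{j}\lambda_j|u_j| .
\]
Since $k=2t$, it follows that
\begin{equation}\label{eq:influence}
\lambda_i|u_i|\le\frac1{2t}\sum_j\lambda_j|u_j|\qquad\text{for every }i .
\end{equation}
Suppose that $\mean(\lambda)\notin\conv(X\setminus B)$ for some $B$ with $|B|\le t$. Choose an affine function that is positive at $\mean(\lambda)$ and nonpositive on $X\setminus B$, and represent it by $u$. Then $\sum_j\lambda_ju_j>0$, so the records with $u_j>0$ contribute more than half of $\sum_j\lambda_j|u_j|$. There are at most $t$ of them, which contradicts \eqref{eq:influence}.
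\end{proof}

\subsection{A Monotone Distance Filter}\label{sec:filter}

The weights above ignore the norm. To turn a bound on weights into a bound on distances, we first discard far-away records. This must be done monotonically and without knowing $D$.

For a view $S$ with $|S|\ge3t+1$, let $\Delta(S)$ be the largest number $\Delta$ such that $S$ contains $t+1$ disjoint pairs of records, each pair at distance at least $\Delta$. Define
\[
T(S)=\big\{i\in S:\ \|\xi_i-\xi_j\|\le\Delta(S)\text{ for at least $t+1$ records }j\in S\big\},
\]
where $j=i$ is counted. Let $P^+$ be the set of points within distance $D$ of $P$. It is convex and has diameter at most $3D$.

\begin{lemma}\label{lem:filter}
Let $S\subseteq S'$ be views with at least $3t+1$ records. Then $T(S)\subseteq T(S')$ and $|T(S)|\ge|S|-2t$. If $S$ is legal, then $T(S)\subseteq P^+$.
\end{lemma}

\begin{proof}
The first claim follows from $\Delta(S)\le\Delta(S')$. Next, join two records of $S$ if their distance exceeds $\Delta(S)$. This graph has no matching of size $t+1$. Deleting the endpoints of a maximal matching leaves at least $|S|-2t\ge t+1$ records that are pairwise within $\Delta(S)$, and all of them belong to $T(S)$.

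If $S$ is legal, then among any $t+1$ disjoint pairs there is one with two honest records, so $\Delta(S)\le D$. Each record of $T(S)$ is within $\Delta(S)$ of $t+1$ records, and one of these is honest.
\end{proof}

\subsection{Putting it Together: The Proof of Theorem \ref{thm:main}(iii)}\label{sec:together}

\begin{proof}
Let $m=n-(2d+6)t>0$. For a view $S$ with $|S|\ge n-t$, define $\omega(S)=\lambda(T(S))$. By Proposition \ref{prop:weights} and Lemma \ref{lem:filter}, $\omega$ is monotone in $S$, and
\[
|\omega(S)|\ge(n-3t)-2(d+1)t-\tfrac12\ge m .
\]
If $S$ is legal, then $\omega(S)$ is supported in $P^+$ and $\mean(\omega(S))\in\Gamma_t(T(S))\subseteq P$. If $S\supseteq C$, then $|T(S)|\le n$ and $|T(C)|\ge n-3t$, so
\begin{equation}\label{eq:variation}
|\omega(S)|-|\omega(C)|\le3t+\tfrac12\le4t .
\end{equation}
The selector is
\[
\Phi(w)=\mean(\bar\omega),\qquad\text{where }\ \bar\omega=\int_0^1\omega(S_\theta)\,d\theta .
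\]
This is a convex combination of the points $\mean(\omega(S_\theta))$, so it lies in $P$.

Define $\bar\omega'$ from $w'$ in the same way, and assume by symmetry that $|\bar\omega|\ge|\bar\omega'|$. Let
\[
\nu=\delta\,\omega(C)+\int_\delta^1\omega(S_\theta)\,d\theta .
\]
Monotonicity and \eqref{eq:interleave} give $\nu\le\bar\omega$ and $\nu\le\bar\omega'$. By \eqref{eq:variation},
\[
\alpha:=1-\frac{|\nu|}{|\bar\omega|}=\frac1{|\bar\omega|}\int_0^\delta\big(|\omega(S_\theta)|-|\omega(C)|\big)\,d\theta\le\frac{4t\delta}m .
\]
The probability vectors $\bar\omega/|\bar\omega|$ and $\bar\omega'/|\bar\omega'|$ are supported in $P^+$. Both dominate $\nu/|\bar\omega|$, which has mass $1-\alpha$. So $\Phi(w)$ and $\Phi(w')$ both belong to $(1-\alpha)\mean(\nu)+\alpha P^+$, and
\[
\|\Phi(w)-\Phi(w')\|\le3\alpha D\le\frac{12t}m\,\delta D .
\]

As for the running time, there are at most $t+1$ distinct level sets. For each of them, $\Delta$ is found by sorting the pairwise distances and computing maximum matchings, and the weights are found by Proposition \ref{prop:weights}. The integral is a finite sum with rational coefficients.
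\end{proof}

\section{Lower Bounds and the Extra Round}\label{sec:lower}

The example of Section \ref{sec:why} suggests that the first round is governed by the surplus $s=n-(d+1)t$, which can be much smaller than $n$. We confirm this by starting a chain argument from that example.

\begin{theorem}\label{thm:lower}
Let $s=n-(d+1)t\ge1$, and let $t_1,\dots,t_R$ be positive integers with sum at most $t$. Then
\[
K_E(R)\ge\Big\lceil\frac s{t_1}\Big\rceil^{-1}\prod_{r=2}^R\Big\lceil\frac n{t_r}\Big\rceil^{-1}.
\]
\end{theorem}

Take $t_r=\lfloor t/R\rfloor\ge t/(2R)$ for all $r$. Each ceiling is then at most $4nR/t$, which gives \eqref{eq:lower}. If $s=1$, the first factor equals $1$ and $n\le2dt$, so $K_E(R)\ge(8dR)^{-(R-1)}$. On the other hand, $R$ scalar rounds achieve ratio $d^{-R}$. Therefore
\[
R_E(d^R)\ge R+1>R_1(d^R)\qquad\text{if }n=(d+1)t+1,\quad R\le t,\quad d>(8R)^{R-1}.
\]
The proof only uses inputs from a fixed set of diameter $1$. It thus also applies to protocols that are given a bound on $D$ and a target distance $\eps$ in advance.

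\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix an $R$-round protocol of ratio $\kappa$. Let $Z=\{z_0,\dots,z_d\}$ be affinely independent, with diameter $\|z_0-z_1\|=1$; one may take $z_2,\dots,z_d$ near the midpoint of $z_0$ and $z_1$.

The state of a party consists of its input and the messages that it has received. A \emph{configuration} at time $r$ is a vector $a=(a_1,\dots,a_n)$ of states after $r$ rounds. Let $y_p(a)$ be the output of party $p$ when all parties start from $a$ and follow the protocol. Call $a$ \emph{$F$-reachable} if, in some execution with inputs in $Z$, each party $i\notin F$ follows the protocol and has state $a_i$ at time $r$.

An \emph{$r$-split} is a triple $(F,a,b)$, where $a,b$ are configurations at time $r$ and $|F|\le t_1+\dots+t_r$, such that every configuration $c$ with $c_i\in\{a_i,b_i\}$ for all $i$ is $F$-reachable. Let $\beta_r$ be the supremum of $\|y_p(a)-y_q(b)\|$ over all $r$-splits and all distinct $p,q\notin F$. Choosing $c_p=a_p$ and $c_q=b_q$ shows that $\beta_R\le\kappa$.

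\para{Step 1: Changing one block.} Suppose that $c,c'$ are $F$-reachable at time $r-1$, where $|F|\le t_1+\dots+t_{r-1}$, and that they differ only on a set $B$ with $|B|\le t_r$. We claim that
\begin{equation}\label{eq:step}
\|y_p(c)-y_q(c')\|\le\beta_r\qquad\text{for all distinct }p,q\notin F\cup B .
\end{equation}
Let $\hat c,\hat c'$ be the configurations reached from $c,c'$ by one round in which everyone follows the protocol. Consider an execution that reaches $c$ outside $F$. The parties outside $F\cup B$ have the same states in $c$ and $c'$, so they send the same messages in both. The parties in $F\cup B$ can send the messages prescribed by $c$ to some receivers, and those prescribed by $c'$ to the others. Hence $(F\cup B,\hat c,\hat c')$ is an $r$-split, and \eqref{eq:step} follows.

\para{Step 2: Later rounds.} Let $2\le r\le R$ and $N=\lceil n/t_r\rceil\ge4$. Take an $(r-1)$-split $(F,a,b)$ and distinct $p,q\notin F$. Partition $[n]$ into blocks $B_1,\dots,B_N$ of size at most $t_r$, numbered so that $p\notin B_1$ and $q\notin B_N$. Let $c^l$ agree with $b$ on the first $l$ blocks and with $a$ elsewhere.

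Put $o_0=p$ and $o_N=q$. For $0<l<N$, choose parties $o_l\notin F\cup B_l\cup B_{l+1}$ such that consecutive terms of the sequence are distinct. This is possible because each choice has at least $n-2t\ge t+1\ge3$ candidates. Summing \eqref{eq:step} over the pairs $(c^{l-1},c^l)$, with the parties $o_{l-1},o_l$, gives $\|y_p(a)-y_q(b)\|\le N\beta_r$. Thus $\beta_{r-1}\le\lceil n/t_r\rceil\beta_r$.

\para{Step 3: The first round.} Form disjoint groups $G_0,\dots,G_d$ of $t$ parties each, and give $G_i$ the input $z_i$. Let $a$ and $b$ be the initial configurations in which the other $s$ parties all have input $z_0$ and $z_1$, respectively.

Take $p\in G_0$. In the execution from $a$, any one group $G_i$ with $i\ne0$ may be declared faulty. So $y_p(a)\in\conv(Z\setminus\{z_i\})$ for all $i\ne0$, which forces $y_p(a)=z_0$. Likewise $y_q(b)=z_1$ for $q\in G_1$.

Pass from $a$ to $b$ by changing the $s$ inputs in $\lceil s/t_1\rceil$ blocks of size at most $t_1$. Choose the intermediate parties $o_l$, consecutive ones distinct, from the groups, which together have at least three members. By \eqref{eq:step} with $F=\emptyset$, we get $1\le\lceil s/t_1\rceil\beta_1$. Together with Step 2 and $\beta_R\le\kappa$, this proves the theorem.
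\end{proof}

\end{document}
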